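\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\OO}{\mathfrak{o}}
\newcommand{\m}{\mathfrak{p}}
\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ib}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Automorphism groups of modules of rank two]{A short proof of Onn's classification for automorphism groups of finite $\OO$-modules of rank two}
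\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20G05, 22E50}

\begin{abstract}
Let $M$ be a finite module of rank two over a complete discrete valuation ring with finite residue field. Onn divided the primitive irreducible representations of $\Aut(M)$ into a geometric, an infinitesimal and a cuspidal class. We derive this trichotomy from an elementary property of double cosets, with no construction or counting of representations. We also make precise the sense in which the classes are disjoint. Gelfand's trick then gives the dimensions of the irreducible representations and their numbers. The arguments apply in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $\OO$ be a complete discrete valuation ring with maximal ideal $\m=(\pi)$ and residue field of order $q$, and put $\OO_n=\OO/\m^n$. For $\la=(\ell,k)$ with $\ell\ge k\ge1$ let
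\[
M_\la=\OO_\ell e_1\oplus\OO_k e_2,\qquad G_\la=\Aut_\OO(M_\la).
\]
The type $\la$ is \emph{rectangular} if $\ell=k$, in which case $G_\la=\GL_2(\OO_\ell)$.

Onn \cite{Onn} showed that the complex representations of these groups are built from cuspidal ones by two kinds of induction. His proof constructs the cuspidal representations, deduces the irreducibility of various induced representations from their dimensions, and verifies by a sum of squares that nothing is missing.

We argue in the opposite order. The relevant induction functors preserve irreducibility for a direct reason: in Mackey's formula every term but one factors through the invariants of the last congruence subgroup, and a primitive representation has no such invariants (Lemma \ref{lem:coset}). The cuspidal representation from which a given representation is induced is then its first nonzero space of invariants along a chain of subgroups. Dimensions are not needed for this, and are computed afterwards.

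\subsection{The main results}
The notions involved are those of \cite{Onn}. If $M_\la=M'\oplus M''$ with both summands nonzero, the stabilizer of $M'$ maps onto $\Aut(M')\times\Aut(M_\la/M')$. Inflation along this map followed by induction to $G_\la$ is \emph{geometric induction}. Next let
\[
\mathcal I_\la=\{(\ell,m)\mid 1\le m<k\}.
\]
For $\mu=(\ell,m)\in\mathcal I_\la$, both the submodule $\OO e_1+\m^{k-m}e_2$ and the quotient $M_\la/\m^me_2$ have type $\mu$. The stabilizers $P_m^+$ of $\OO e_1+\m^{k-m}e_2$ and $P_m^-$ of $\m^me_2$ therefore come with homomorphisms $\varphi_m^\pm:P_m^\pm\to G_\mu$. The two functors of \emph{infinitesimal induction} are
\[
\ib_m^\pm(\sigma)=\Ind_{P_m^\pm}^{G_\la}(\sigma\circ\varphi_m^\pm).
\]

A \emph{twist} of a representation is its product with a linear character that is trivial on the upper and lower unitriangular matrices; see Remark \ref{rem:reading}(b). Put $\flat\la=(\ell-1,k-1)$, so that restriction to $\pi M_\la$ maps $G_\la$ onto $G_{\flat\la}$.

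\begin{defn}
An irreducible representation of $G_\la$ is \emph{primitive} if no twist of it factors through $G_{\flat\la}$. It is \emph{cuspidal} if, in addition, no twist of it occurs in a geometrically or infinitesimally induced representation. We write $\hat C_\la$ for the set of isomorphism classes of cuspidal representations.
\end{defn}

The following is the main theorem of \cite{Onn} (Theorem 1.2 there).

\begin{theorem}\label{thm:main}
Every primitive irreducible representation $\rho$ of $G_\la$ satisfies exactly one of the following.
\begin{enumerate}
\item $\rho$ is contained in a geometrically induced representation.
\item Some twist of $\rho$ is infinitesimally induced, and each such twist is infinitesimally induced from a unique cuspidal representation $\sigma\in\hat C_\mu$, for a unique $\mu\in\mathcal I_\la$.
\item $\rho$ is cuspidal.
\end{enumerate}
\end{theorem}

We also reprove the enumeration \cite[Theorem 1.4]{Onn}.

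\begin{theorem}\label{thm:poly}
Let $R_\la(t)=\sum_\rho t^{\dim\rho}$, summed over the irreducible representations of $G_\la$. For $\ell>1$, and for $\ell>k>1$ in the second line,
\begin{align*}
R_{(\ell,1)}(t)&=q^{\ell-2}(q-1)^2\,t+q^{\ell-2}(q^2-1)\,t^{q-1}+q^{\ell-2}(q-1)^3\,t^q,\\
R_{(\ell,k)}(t)&=qR_{(\ell-1,k-1)}(t)+q^{\ell+k-3}(q^2-1)\,t^{q^{k-1}(q-1)}+q^{\ell+k-3}(q-1)^3\,t^{q^k},\\
R_{(\ell,\ell)}(t)&=qR_{(\ell-1,\ell-1)}(t)+\tfrac12q^{2\ell-3}(q-1)(q^2-1)\,t^{q^{\ell-1}(q-1)}\\
&\qquad+q^{2\ell-2}(q-1)\,t^{q^{\ell-2}(q^2-1)}+\tfrac12q^{2\ell-3}(q-1)^3\,t^{q^{\ell-1}(q+1)}.
\end{align*}
\end{theorem}

\begin{remark}\label{rem:reading}
Two points in the statement of Theorem \ref{thm:main} need care.

(a) We have spelled out the words ``up to twist'' in the original wording of (2). If one asks only that \emph{some} twist be induced from a cuspidal representation, then classes (1) and (2) overlap; see Example \ref{ex:overlap}. Our wording leaves the overlap in class (1). The tables by which the theorem is proved in \cite[\S8]{Onn} list it under class (2). We prove that form of the classification as well, in Corollary \ref{cor:tables}.

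(b) For $q>2$ the unitriangular matrices are commutators by \eqref{eq:torus}, so all linear characters are allowed as twists. For $q=2$ a restriction is necessary, and is implicit in \cite{Onn}: the cuspidal representations of $G_{(\ell,1)}$ found there have dimension $q-1=1$, and the twists used there are by characters of the determinant. Our proofs are unchanged if only characters of the determinant are allowed.
\end{remark}

\subsection{History of the problem}
Stasinski \cite{Sta}, building on work of Kutzko and Hill, constructed all irreducible representations of $\GL_2(\OO_\ell)$ by Clifford theory; the older literature is surveyed there and in \cite{Onn}. That method starts from a congruence subgroup of about half the level and depends on the parity of $\ell$. It has been extended to the regular representations of $\GL_n(\OO_\ell)$ in \cite{KOS,SS}. Infinitesimal induction in higher rank is studied in \cite{AOPS}, and different induction functors in \cite{CMO}. We know of no proof of Theorem \ref{thm:main} other than the original one.

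Several of our steps have precedents. Lemma \ref{lem:cusp} is a form of \cite[Proposition 5.1(2)]{Onn}. The commutator argument in Lemma \ref{lem:centre} resembles the one used for non-primary orbits in \cite[\S4]{AOPS}. Passing to the first nonzero space of invariants is the idea behind Casselman's theory of conductors \cite{Cas}. The use of the Fourier transform in Theorem \ref{thm:ind}(3) is modelled on the functional equations of \cite{Mac} and \cite[Theorem E]{AOPS}.

The rectangular case of Proposition \ref{prop:one} is a special case of a multiplicity one theorem due to Hill \cite{Hill} for even $\ell$ and to Patel and Singla \cite{PS} in general. They obtain it from the construction of the regular representations. We prove it by Gelfand's trick and deduce the dimensions from it, as is classical over a finite field \cite{Pia}.

\subsection{Contents of the paper}
Section \ref{sec:cusp} expresses the definitions in terms of fixed vectors. Section \ref{sec:ind} treats infinitesimal induction, and Section \ref{sec:class} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:dim}, on which that proof does not depend, contains the proof of Theorem \ref{thm:poly}. We assume only the basic representation theory of finite groups, and none of the results cited above is used. The explicit models of the cuspidal representations given in \cite[\S6]{Onn} are not needed and are not reproduced.

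\section{Stabilizers and cuspidality}\label{sec:cusp}

\subsection{Coordinates}
Write $M=M_\la$, $G=G_\la$ and $\delta=\pi^{\ell-k}$. We use one letter for a representation and its space, and $\rho^S$ denotes the space of $S$-fixed vectors. The endomorphisms of $M$ are the matrices
\[
g=(a,b,c,d)=\begin{pmatrix}a&\delta b\\ c&d\end{pmatrix},\qquad a\in\OO_\ell,\quad b,c,d\in\OO_k,
\]
and $g\in G$ if and only if $\det g=ad-\delta bc\in\OO_k$ is a unit. Let $u_+(x)=(1,x,0,1)$ and $u_-(x)=(1,0,x,1)$, and put
\[
U_\pm=u_\pm(\OO_k),\qquad V_\pm=u_\pm(\m^{k-1}),\qquad D=\{\diag(1,d)\mid d\in\OO_k^\times\}.
\]
The kernel of $G\to G_{\flat\la}$ is $K=\{g\in G\mid\pi(g-1)=0\}$. It contains $V_+$ and $V_-$. For $\ell>1$ it also contains the central subgroup $Z\simeq(\OO_1,+)$ of scalars in $1+\m^{\ell-1}$. The same letters denote the corresponding subgroups of $G_\mu$.

Call a character of $U_\pm$ \emph{generic} if it is nontrivial on $V_\pm$. If $u_\pm(x)\mapsto\psi(x)$ is one such character, the others are $u_\pm(x)\mapsto\psi(yx)$ with $y\in\OO_k^\times$. Since
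\begin{equation}\label{eq:torus}
\diag(1,d)\,u_\pm(x)\diag(1,d)^{-1}=u_\pm(d^{\mp1}x),
\end{equation}
the group $D$ permutes the generic characters simply transitively.

The subgroups $P_m^+$ and $P_m^-$ are defined by $c\in\m^{k-m}$ and $b\in\m^{k-m}$ respectively, and
\[
\varphi_m^+(a,b,\pi^{k-m}c,d)=(a,b,c,d)=\varphi_m^-(a,\pi^{k-m}b,c,d),
\]
where in the middle $b,c,d$ are read modulo $\m^m$. These maps are onto, with kernels
\[
N_m^\pm=u_\pm(\m^m)\cdot\{\diag(1,d)\in D\mid d\equiv1\bmod\m^m\}.
\]
We use this formula for $m=0$ too, and so obtain two chains
\[
U_\pm D=N_0^\pm\supset N_1^\pm\supset\dots\supset N_{k-1}^\pm\supset V_\pm .
\]

Interchanging $b$ and $c$ is an anti-automorphism of each $G_\la$. Its composite with inversion is an automorphism which preserves $K$, $Z$ and $D$ and interchanges the signs $+$ and $-$ in all of the above. It is therefore enough to prove each statement for one sign.

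\subsection{Fixed vectors}
Let $\rho$ be an irreducible representation of $G$. Up to conjugacy, the stabilizers used in geometric induction are the two groups of triangular matrices. Frobenius reciprocity gives the first two of the following facts.
\begin{enumerate}
\item[(F1)] $\rho$ occurs in a geometrically induced representation if and only if $\rho^{U_+}\ne0$ or $\rho^{U_-}\ne0$.
\item[(F2)] $\rho$ occurs in some $\ib_m^\pm(\sigma)$ if and only if $\rho^{N_m^\pm}\ne0$.
\item[(F3)] If $0\le m<k$ and $\rho^{u_\pm(\m^m)}\neq0$, then some twist of $\rho$ by a character of the determinant has a nonzero $N_m^\pm$-fixed vector.
\end{enumerate}
For (F3), choose an eigenvector of $D$ in $\rho^{u_\pm(\m^m)}$. As $\det:D\to\OO_k^\times$ is an isomorphism, a twist makes this vector $D$-fixed.

\begin{lemma}\label{lem:cusp}
An irreducible representation $\rho$ is cuspidal if and only if $\rho^{V_+}=\rho^{V_-}=0$.
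\end{lemma}

\begin{proof}
The condition is invariant under twisting, and each of $K$, $U_\pm$, $N_m^\pm$ contains $V_+$ or $V_-$. So it implies cuspidality, by (F1) and (F2). Conversely, let $\rho^{V_+}\ne0$. Then $\rho$ is not cuspidal, by (F1) if $k=1$, and by (F3) and (F2) with $m=k-1$ if $k>1$.
\end{proof}

When $\ell>k$, the subgroups $ZV_+$ and $ZV_-$ are normal in $G$. Indeed, they are the kernels of the actions on $M/\pi^{\ell-1}M$ and on the $\pi^{\ell-1}$-torsion submodule $\m e_1+\OO e_2$.

\begin{lemma}\label{lem:centre}
Let $\ell>k$ and let $\rho$ be an irreducible representation of $G$.
\begin{enumerate}
\item If $Z$ acts nontrivially, then $\dim\rho=q\dim\rho^{V_\pm}=q^k\dim\rho^{U_\pm}$. In particular $\rho^{U_\pm}\neq0$, so $Z$ acts trivially on every cuspidal representation.
\item If $Z$ acts trivially, then each of $\rho^{V_+}$ and $\rho^{V_-}$ is $0$ or $\rho$.
\item If $V_+$ acts trivially and $V_-$ does not, then $\rho^{V_+D}\ne0$.
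\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $1\le j\le k$ and $x,y\in\OO$, matrix multiplication gives
\[
u_+(\pi^{j-1}x)\,u_-(\pi^{k-j}y)=(1+\pi^{\ell-1}xy)\,u_-(\pi^{k-j}y)\,u_+(\pi^{j-1}x).
\]
The space $\rho^{u_+(\m^j)}$ is the sum of the eigenspaces for the $q$ characters of $u_+(\m^{j-1})/u_+(\m^j)$. As $Z$ acts by a nontrivial character, the identity shows that the elements $u_-(\pi^{k-j}y)$ permute these eigenspaces transitively. Hence $\dim\rho^{u_+(\m^j)}=q\dim\rho^{u_+(\m^{j-1})}$ for each $j$.

(2) The space $\rho^{V_\pm}=\rho^{ZV_\pm}$ is $G$-stable.

(3) There is an eigenvector $v$ of $U_-$ with generic character. The vectors $hv$, $h\in D$, have distinct characters, so their sum is a nonzero $D$-fixed vector.
\end{proof}

\section{Infinitesimal induction}\label{sec:ind}

Fix $\mu=(\ell,m)\in\mathcal I_\la$ and write $P$, $N$, $\varphi$ for $P_m^+$, $N_m^+$, $\varphi_m^+$. Since $m<\ell$, Lemma \ref{lem:centre} applies to $G_\mu$. The formula for $\varphi$ shows that $K\subset P$, that $\varphi(K)=ZV_-$, and that $\varphi$ maps each of $Z$, $V_-$, $U_+$ onto the subgroup of $G_\mu$ with the same name. It also shows that
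\begin{equation}\label{eq:next}
V_+\subset\varphi(N_{m-1}^+)\subset V_+D\qquad\text{in }G_\mu.
\end{equation}

\subsection{Irreducibility}
The proof of Theorem \ref{thm:main} rests on the next lemma.

\begin{lemma}\label{lem:coset}
If $g\in G$ and $g\notin P$, then $Kg\subset NgN$.
\end{lemma}

\begin{proof}
The group $N$ is the pointwise stabilizer of $L=\OO e_1+\pi^{k-m}M$. Given $\kappa\in K$, it thus suffices to find $n\in N$ such that $ng$ and $\kappa g$ agree on $L$.

Write $ge_1=ae_1+ce_2$ with $a,c\in\OO$. As $g\notin P$, the valuation of $c$ is at most $k-m-1\le k-2$. The vector $s=(\kappa-1)ge_1$ is killed by $\pi$, so it lies in $\pi^{k-1}M$. Hence $s=cw$ for some $w\in\pi M$, and $\pi^{k-m}w=0$ because $\pi c$ divides $\pi^{k-m}$. Define
\[
ne_1=e_1,\qquad ne_2=e_2+w.
\]
This endomorphism is the identity modulo $\pi M$ and fixes $L$ pointwise, so $n\in N$. We have $nge_1=ge_1+s=\kappa ge_1$. Finally, $n$ and $\kappa$ are both the identity on $g\pi^{k-m}M=\pi^{k-m}M$.
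\end{proof}

\begin{prop}\label{prop:mackey}\leavevmode
\begin{enumerate}
\item Let $\rho$ be an irreducible representation of $G$ with $\rho^K=0$ and $\rho^N\ne0$. Then $\rho^N$ is an irreducible representation of $G_\mu$, and $\rho\simeq\ib_m^+(\rho^N)$.
\item Let $\sigma$ be an irreducible representation of $G_\mu$ with $\sigma^{ZV_-}=0$. Then $\ib_m^+(\sigma)$ is irreducible, and $\ib_m^+(\sigma)^N\simeq\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\eps_S\in\C G$ be the average of a subgroup $S$. For $g\notin P$, Lemma \ref{lem:coset} gives $\eps_Ng\eps_N=\eps_N\eps_Kg\eps_N$. So every representation $\rho$ with $\rho^K=0$ satisfies
\begin{equation}\label{eq:orth}
\eps_N(g\rho^N)=0\qquad\text{for all }g\notin P.
\end{equation}

(1) The operator $\eps_Ng^{-1}$ is injective on $g\rho^N$, and by \eqref{eq:orth} it kills $h\rho^N$ whenever $hP\ne gP$. Hence the sum $\sum_{g\in G/P}g\rho^N$ is direct. It is nonzero and $G$-stable, so it equals $\rho$. Thus $\rho$ is induced from $\rho^N$, which must then be irreducible.

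(2) Let $\rho=\ib_m^+(\sigma)=\bigoplus_{g\in G/P}g\sigma$. Since $K$ is normal and $\sigma^{\varphi(K)}=0$, we have $\rho^K=0$. Now \eqref{eq:orth} gives $\rho^N=\eps_N\rho=\sigma$, and so $\End_G(\rho)=\Hom_{G_\mu}(\sigma,\rho^N)=\C$.
\end{proof}

\subsection{Induction of cuspidal representations}

\begin{theorem}\label{thm:ind}
Let $\sigma\in\hat C_\mu$ and $\rho=\ib_m^\pm(\sigma)$.
\begin{enumerate}
\item $\rho$ is irreducible and primitive, $Z$ acts trivially on it, $\rho^{N_m^\pm}\simeq\sigma$ and $\rho^{N_{m-1}^\pm}=0$.
\item If $\ell>k$, then $\rho^{V_\mp}=0$.
\item If $\ell=k$, then $\ib_m^+(\sigma)\simeq\ib_m^-(\sigma)$.
\end{enumerate}
Consequently $\rho^{N_0^+}=\rho^{N_0^-}=0$, and $\rho$ determines $m$ and $\sigma$. If $\ell>k$ it also determines the sign.
\end{theorem}

\begin{proof}
Take the sign $+$. By Lemmas \ref{lem:cusp} and \ref{lem:centre}(1), $\sigma^{V_+}=\sigma^{V_-}=0$ and $Z$ acts trivially on $\sigma$. Proposition \ref{prop:mackey}(2) shows that $\rho$ is irreducible with $\rho^N\simeq\sigma$, and then $\rho^{N_{m-1}^+}=0$ by \eqref{eq:next}. The group $Z$ acts trivially on $\rho$, while $V_-$ acts nontrivially on $\rho$ and hence on all its twists. This proves (1), and (2) follows from Lemma \ref{lem:centre}(2).

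For (3), the group $G\times G_\mu$ acts by composition on
\[
A=\Hom_\OO(M_\mu,M)\qquad\text{and}\qquad B=\Hom_\OO(M,M_\mu).
\]
Let $\psi$ be a character of $\OO_\ell$ which is nontrivial on $\m^{\ell-1}$. The pairing $(f,f')\mapsto\psi(\tr(ff'))$ on $A\times B$ is invariant. It is perfect, because $M=\OO_\ell^2$ and $\psi$ identifies $\Hom_\OO(M_\mu,\OO_\ell)$ with the character group of $M_\mu$. The Fourier transform is therefore an isomorphism of $G$-modules between the spaces of $G_\mu$-equivariant functions $A\to\sigma$ and $B\to\sigma$. We show that these two spaces are $\ib_m^+(\sigma)$ and $\ib_m^-(\sigma)$.

Every minimal submodule of $M_\mu$ is a $U_+$-translate of $\m^{\ell-1}e_1$ or of $\m^{m-1}e_2$. The group $V_+$ acts trivially modulo the first, and $V_-$ modulo the second. Every maximal submodule is a $U_-$-translate of $\OO e_1+\m e_2$ or of $\m e_1+\OO e_2$, and these are fixed pointwise by $V_+$ and $V_-$ respectively. Thus each non-injective element of $A$, and each non-surjective element of $B$, is fixed by a conjugate of $V_+$ or $V_-$ in $G_\mu$. Equivariant functions vanish at such elements, since $\sigma^{V_\pm}=0$.

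The injections in $A$ form the $G$-orbit of the standard embedding $\iota$, given by $\iota e_1=e_1$ and $\iota e_2=\pi^{\ell-m}e_2$. Indeed, for an injection $f$ write $fe_2=\pi^{\ell-m}y$ and put $ge_1=fe_1$, $ge_2=y$. Then $f=g\iota$, and $g$ is invertible because the image of $\iota$ contains the $\pi$-torsion of $M$. The surjections in $B$ form the $G$-orbit of the standard projection $p$, because $M$ is free over $\OO_\ell$ and $\Ker p\subset\pi M$. Sending a function $F$ to $g\mapsto F(g\iota)$, respectively to $g\mapsto F(pg^{-1})$, now identifies the two spaces with $\ib_m^+(\sigma)$ and $\ib_m^-(\sigma)$.

As for the final assertions, (1) recovers $m$ and $\sigma$ from the first nonzero space of invariants along the chain of the given sign. Along the other chain there are no invariants if $\ell>k$, by (2). If $\ell=k$, the other chain yields the same $m$ and $\sigma$, by (3).
\end{proof}

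\section{Classification of irreducible representations}\label{sec:class}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By definition, (3) excludes (1) and (2). Let $\rho$ be primitive and not cuspidal. We must show that (2) holds if and only if (1) fails. No twist of $\rho$ has a nonzero $K$-fixed vector, since $K$ is normal and acts nontrivially.

Suppose that (1) fails. By (F1), no twist of $\rho$ has a nonzero vector fixed by $U_+$ or by $U_-$. As $\rho$ is not cuspidal, some twist occurs in an infinitesimally induced representation. Let $\rho'$ be any such twist, say for the sign $+$, and let $m$ be minimal with
\[
\sigma=(\rho')^{N_m^+}\ne0 .
\]
Then $m\ge1$, as $N_0^+\supset U_+$. By Proposition \ref{prop:mackey}(1), $\sigma$ is irreducible and $\rho'\simeq\ib_m^+(\sigma)$.

We check that $\sigma$ is cuspidal. Since $\rho'$ has no invariants under $U_+$ or $K$, we have $\sigma^{U_+}=0$ and $\sigma^{ZV_-}=0$. By Lemma \ref{lem:centre}(1), the first equality forces $Z$ to act trivially, and the second then reads $\sigma^{V_-}=0$. If $\sigma^{V_+}$ were nonzero, Lemma \ref{lem:centre}(2) and (3) would give $\sigma^{V_+D}\ne0$. By \eqref{eq:next} this contradicts the minimality of $m$. So $\sigma$ is cuspidal by Lemma \ref{lem:cusp}. Uniqueness is part of Theorem \ref{thm:ind}, and (2) holds.

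Suppose that (1) holds, say $\rho^{U_+}\ne0$. If $k=1$, then $\mathcal I_\la$ is empty and (2) fails. If $k>1$, then by (F3) some twist $\rho'$ has a nonzero $N_0^+$-fixed vector. It is infinitesimally induced by Proposition \ref{prop:mackey}(1), but not from a cuspidal representation, by Theorem \ref{thm:ind}. So (2) fails.
\end{proof}

The following example justifies Remark \ref{rem:reading}(a).

\begin{example}\label{ex:overlap}
Let $\la=(3,3)$ and $\mu=(3,1)$, and let $\psi$ be a nontrivial character of $\OO_1$. On the subgroup of $G_\mu$ where $a\equiv d\equiv1\bmod\m$, the function $\psi(b+c)$ is a character. Choose an irreducible representation $\sigma$ of $G_\mu$ containing an eigenvector $v$ for it. Then $Z$ acts trivially on $\sigma$ and neither $V_+$ nor $V_-$ does, so $\sigma$ is cuspidal by Lemmas \ref{lem:cusp} and \ref{lem:centre}(2). The element
\[
u_-(\pi)\,u_+(x)\,u_-(\pi)^{-1}=\begin{pmatrix}1-\pi x&x\\-\pi^2x&1+\pi x\end{pmatrix}
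\]
lies in $P_1^+$, and its image $(1-\pi x,x,-x,1)\in G_\mu$ fixes $v$. Thus $\ib_1^+(\sigma)$ has a nonzero $U_+$-fixed vector. This primitive irreducible representation is infinitesimally induced from a cuspidal one and is also contained in a geometrically induced one.
\end{example}

\section{Dimensions and numbers}\label{sec:dim}

\subsection{Multiplicity one}

\begin{prop}\label{prop:one}
If $V_\pm$ acts nontrivially on an irreducible representation $\rho$ of $G$, then every generic character of $U_\pm$ occurs in $\rho$ exactly once. Hence
\begin{equation}\label{eq:dim}
\dim\rho-\dim\rho^{V_\pm}=q^{k-1}(q-1).
\end{equation}
\end{prop}

\begin{proof}
Some generic character occurs, and $D$ permutes them transitively. It remains to show that the multiplicity is at most one.

Let $\ell=k$. Write $u=u_+$, let $u(x)\mapsto\psi(x)$ be generic, and let $\eps\in\C U_+$ be the corresponding idempotent. The anti-automorphism $\tau(a,b,c,d)=(d,b,c,a)$ of $G$ fixes $\eps$. Suppose that $\eps g\eps\ne0$, where $g=(a,b,c,d)$. Whenever $cx=0$ we have $u(ax)g=gu(dx)$, and so $\psi((d-a)x)=1$. As $\Ker\psi$ contains no nonzero ideal, $d-a$ kills the annihilator of $c$. Hence $d-a=yc$ for some $y$. The matrix $u(y)g$ has equal diagonal entries, so $\tau$ fixes $\eps u(y)g\eps=\psi(y)\eps g\eps$. Thus $\tau$ is the identity on $\eps\,\C G\,\eps$, and this algebra is commutative. Its simple module $\eps\rho$ has dimension one.

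Let $\ell>k$, and take the sign $-$. Since $ZV_-$ is normal, $\rho^{ZV_-}=0$. By Proposition \ref{prop:mackey}(2), $\tilde\rho=\ib_k^+(\rho)$ is an irreducible representation of $G_{(\ell,\ell)}$. Let $\tilde U$ be the lower unitriangular subgroup of $G_{(\ell,\ell)}$. The map $\varphi_k^+$ identifies $\tilde U\cap P_k^+$ with $U_-$, and the restriction of $\tilde\rho$ to $\tilde U$ contains $\Ind_{U_-}^{\tilde U}\rho$. Any extension to $\tilde U$ of a generic character $\psi$ of $U_-$ is generic, and it occurs in $\tilde\rho$ at least as often as $\psi$ occurs in $\rho$. The rectangular case now applies.
\end{proof}

We turn to Theorem \ref{thm:poly}. Let $\ell>1$ and $H=K\cap\Ker(\det)$. If $k>1$, the determinant identifies $K/H$ with the subgroup $1+\m^{k-1}$ of $\OO_k^\times$, so $K/H$ has order $q$ and is central in $G/H$. Fix a set $X$ of $q$ characters of the determinant with distinct restrictions to $K$. Each irreducible representation of $G/H$ is then uniquely the product of an element of $X$ and an irreducible representation of $G_{\flat\la}$. These contribute $qR_{\flat\la}(t)$. If $k=1$, then $G/H\simeq\OO_{\ell-1}^\times\times\OO_1^\times$ contributes $q^{\ell-2}(q-1)^2t$.

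We shall divide the irreducible representations which are nontrivial on $H$ into three types, as in Table \ref{tab:types}. This will prove Theorem \ref{thm:poly}. In each type $V_+$ or $V_-$ acts nontrivially, so these are exactly the primitive representations.

\begin{table}[ht]
\caption{Primitive representations of $G_{(\ell,k)}$, $\ell>1$}\label{tab:types}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ll|ll}
&\multicolumn{2}{c|}{$\ell>k$}&\multicolumn{2}{c}{$\ell=k$}\\
Type&Dimension&Number&Dimension&Number\\ \hline
(i)&$q^k$&$q^{\ell+k-3}(q-1)^3$&$q^{\ell-1}(q+1)$&$\frac12q^{2\ell-3}(q-1)^3$\\
(ii)&$q^{k-1}(q-1)$&$2q^{\ell+k-3}(q-1)$&$q^{\ell-2}(q^2-1)$&$q^{2\ell-2}(q-1)$\\
(iii)&$q^{k-1}(q-1)$&$q^{\ell+k-3}(q-1)^2$&$q^{\ell-1}(q-1)$&$\frac12q^{2\ell-3}(q-1)(q^2-1)$
\end{tabular}
\end{table}

\subsection{Non-rectangular case}
Here $|G|=q^{\ell+3k-2}(q-1)^2$ and $H=ZV_+V_-$. Say that $\rho$ has type (i) if $Z$ acts nontrivially. If $Z$ acts trivially, say that $\rho$ has type (ii) or (iii) according as exactly one or neither of $V_\pm$ acts trivially. The dimensions follow from \eqref{eq:dim} and Lemma \ref{lem:centre}(1) and (2).

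The normal subgroups $Z$, $ZV_\pm$ and $H$ have orders $q$, $q^2$ and $q^3$. So the squares of the dimensions in the three types add up to
\[
|G|(1-q^{-1}),\qquad 2|G|(q^{-2}-q^{-3}),\qquad |G|(q^{-1}-2q^{-2}+q^{-3}).
\]
Dividing by the square of the dimension gives the numbers in the table.

\subsection{Rectangular case}
Fix a nontrivial character $\psi$ of $\OO_1$. The characters of $K$ are
\[
\psi_\beta(1+\pi^{\ell-1}x)=\psi(\tr(\beta x)),
\]
where $\beta$ is a $2\times2$ matrix over $\OO_1$. By Clifford's theorem, those occurring in $\rho$ correspond to one conjugacy class of matrices and have equal multiplicities. The character $\psi_\beta$ is trivial on $H$ exactly when $\beta$ is scalar. Otherwise $\beta$ stabilizes $r=2$, $1$ or $0$ of the $q+1$ lines in $\OO_1^2$, and we say that $\rho$ has type (i), (ii) or (iii) respectively.

Now $\psi_\beta$ is trivial on $V_+$ if and only if $\beta$ stabilizes the first coordinate line. This holds for a proportion $r/(q+1)$ of the conjugacy class, so \eqref{eq:dim} becomes
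\[
\Bigl(1-\frac r{q+1}\Bigr)\dim\rho=q^{\ell-1}(q-1).
\]
There are $\binom{q+1}2q(q-1)$ matrices with $r=2$ and $q(q^2-1)$ with $r=1$, which leaves $\frac12q^2(q-1)^2$ with $r=0$. Each $\psi_\beta$ occurs in the regular representation of $G$ with multiplicity $[G:K]=q^{4\ell-7}(q-1)(q^2-1)$. The squares of the dimensions in a given type therefore add up to $[G:K]$ times the number of matrices of that type. This gives the rest of Table \ref{tab:types} and proves Theorem \ref{thm:poly}. \qed

\subsection{The list of primitive representations}
We end with the classification in the form given by \cite[Tables 3 and 4]{Onn}.

\begin{cor}\label{cor:tables}
Let $k>1$. The representations of type {\rm(iii)} are the cuspidal ones, and those of type {\rm(i)} are geometrically induced. The representations
\[
\ib_m^+(\sigma),\ \ib_m^-(\sigma)\quad(\ell>k),\qquad\qquad\chi\otimes\ib_m^+(\sigma),\ \chi\in X\quad(\ell=k),
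\]
with $1\le m<k$ and $\sigma\in\hat C_{(\ell,m)}$, are pairwise inequivalent and of type {\rm(ii)}. They include all of class {\rm(2)} of Theorem \ref{thm:main}. The other representations of type {\rm(ii)} are properly contained in geometrically induced ones. Their number is $2q^{\ell-2}(q-1)$ if $\ell>k$ and $q^{\ell-1}(q-1)$ if $\ell=k$.
\end{cor}

\begin{proof}
The claim about type (iii) is Lemma \ref{lem:cusp}. For $\ell>k$, the displayed representations are inequivalent and of type (ii) by Theorem \ref{thm:ind}. For $\ell=k$, that theorem shows that $\ib_m^+(\sigma)$ contains a nontrivial $\psi_\beta$ which is trivial on $ZN_{k-1}^+$, the upper triangular part of $K$. So $\beta$ is nilpotent and $r=1$. The elements of $X$ add distinct scalars to $\beta$. Hence $\chi\otimes\ib_m^+(\sigma)$ determines $\chi$, and then $m$ and $\sigma$.

Let $\rho$ lie in class (2). If $\ell>k$, then $\rho$ has type (ii) by Lemma \ref{lem:centre}(1), and Lemma \ref{lem:centre}(3) gives it a nonzero vector fixed by $N_{k-1}^+$ or $N_{k-1}^-$. If $\ell=k$, then $\chi^{-1}\otimes\rho$ has such a vector for some $\chi\in X$, by (F3) and because $N_{k-1}^\pm\subset K$. This twist of $\rho$ is infinitesimally induced by Proposition \ref{prop:mackey}(1), so it is induced from a cuspidal representation. Thus $\rho$ is in the displayed list.

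All other representations of types (i) and (ii) therefore lie in class (1). Each is contained in the geometric induction of a character, which has dimension $q^k$ if $\ell>k$ and $q^{\ell-1}(q+1)$ if $\ell=k$. By Table \ref{tab:types}, the containment is an equality exactly in type (i). The last assertion follows by subtraction, since the table gives $\sum_{m=1}^{k-1}|\hat C_{(\ell,m)}|=q^{\ell-2}(q-1)(q^{k-1}-1)$.
\end{proof}

\end{document}
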